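\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cptwom}{\mathbb{CP}^{2m}}
\newcommand{\Ahat}{\widehat A}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A signature formula and cancellation]
{A signature formula and cancellation for exotic $7$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek, Kwasik and Schultz proved that $\Sigma^7(d)\times\cptwom$ and
$\Sigma^7(d')\times\cptwom$ are not diffeomorphic when $d-d'$ is odd. We give
a short proof based on the signature theorem and the integrality of the
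twisted $\Ahat$-genus. It shows that for every $m$ a diffeomorphism forces
$d\equiv\pm d'$ mod $4$.
\end{abstract}
\maketitle

\section{Introduction}

An exotic sphere often becomes standard after multiplication by another
manifold. For example, Browder showed that the product of any homotopy
$7$-sphere with $\mathbb{CP}^{2m+1}$ is diffeomorphic to
$S^7\times\mathbb{CP}^{2m+1}$~\cite[Theorem 6.1]{Bro}. Belegradek, Kwasik and
Schultz~\cite{BKS} found that $\cptwom$ behaves differently. This led them to
homeomorphic, nondiffeomorphic closed simply connected manifolds of nonnegative
sectional curvature in the dimensions $4m+7>7$.

Let $\Sigma^7(d)$ denote the oriented homotopy sphere bounding a parallelizable
$8$-manifold of signature $8d$. It depends only on $d$ mod $28$, and reversing
its orientation gives $\Sigma^7(-d)$~\cite{KM}. The Gromoll--Meyer sphere,
which has nonnegative curvature, is $\Sigma^7(\pm1)$~\cite{GM}. The purpose of
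this paper is to give a simple proof of the main result of~\cite{BKS}:

\begin{thm}[{\cite[Theorem 1.1]{BKS}}]\label{thm: BKS}
Let $m\ge0$. For $d-d'$ odd, there is no diffeomorphism between
$\Sigma^7(d)\times\cptwom$ and $\Sigma^7(d')\times\cptwom$.
\end{thm}

The original proof analyzes all homotopy self-equivalences of
$S^7\times\cptwom$. It factors them, studies $\pi_7$ of the space of
self-equivalences of $\cptwom$ with a spectral sequence and Toda's tables, and
computes normal invariants. The outcome is a Dichotomy Principle, which reduces
the problem to Taylor's theorem on homotopy inertia
groups~\cite[Theorem 2.1]{Sch}. Our proof needs none of these steps and uses no
surgery. It also gives a stronger conclusion:

\begin{thm}\label{thm: mod 4}
Let $m\ge0$, and let $f\colon\Sigma^7(d)\times\cptwom\to\Sigma^7(d')\times\cptwom$
be a diffeomorphism. Then $4$ divides $d-d'$ if $f$ preserves orientation, and
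$4$ divides $d+d'$ if $f$ reverses orientation.
\end{thm}

The case $m=1$ is the hard direction of~\cite[Theorem 1.2]{BKS}. When $3$ does
not divide $m$, the congruence $d\equiv\pm d'$ mod $4$ is known to be
sufficient for a diffeomorphism (see~\cite[(6.5)]{Bro}
and~\cite[Lemma 11.2]{BKS}). For these $m$ the products therefore fall into
exactly three diffeomorphism types, which settles the alternative between two
and three left in~\cite{BKS}.

The idea is to glue the obvious coboundaries of the two products along $f$.
The resulting closed manifold $X$ has signature $8(d-d')$, and its Pontryagin
classes are encoded by a single Laurent series. In the variable $2\sinh(t/2)$
the relevant coefficients of this series are twisted $\Ahat$-genera, and hence
integers. In the variable $\tanh t$ one reads off that $\sign X$ is $32$ times
an integral combination of them.

For $m=0$ this is the argument of Eells and Kuiper~\cite{EK}, which refines
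that of Milnor~\cite{Mil}. Twisting by line bundles to obtain more integrality
conditions is the idea behind the Kreck--Stolz invariants~\cite{KS88}, and the
changes of variable are those of Hirzebruch's computations for projective
spaces~\cite{Hir}. The closest earlier calculation is Brumfiel's
formula~\cite[Proposition II.3]{Bru}, used in~\cite{Sch} and~\cite{BKS}; see
also~\cite{KaM} for recent signature computations over
$\mathbb{CP}^n\times D^k$. Brumfiel's formula concerns diffeomorphisms in a
prescribed homotopy class, which is why~\cite{BKS} needs the Dichotomy
Principle. Our formula holds for every $f$, so we bypass that principle and do
not reprove it.

The same formula shows that for some $m$ the projective space cancels
altogether; the first nontrivial instance is $\mathbb{CP}^6$.

\begin{thm}\label{thm: mod 28}
If $2m+1$ is a power of $7$ and $\Sigma^7(d)\times\cptwom$ is diffeomorphic to
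$\Sigma^7(d')\times\cptwom$, then $\Sigma^7(d)$ is diffeomorphic to
$\Sigma^7(d')$.
\end{thm}

For completeness we also recall how Theorem~\ref{thm: BKS} yields its principal
geometric application, which concerns souls in the sense of Cheeger and
Gromoll~\cite{CG}.

\begin{thm}[{\cite[Theorem 1.4]{BKS}}]\label{thm: souls}
In every dimension $4m+9$, $m\ge0$, some open simply connected manifold carries
two complete nonnegatively curved metrics with codimension $2$ souls that are
homeomorphic but not diffeomorphic.
\end{thm}

Section~\ref{sec: background} states the three classical facts that we use.
The manifold $X$ is constructed in Section~\ref{sec: gluing}, and its signature
is computed in Section~\ref{sec: residue}, where Theorems~\ref{thm: BKS}
and~\ref{thm: mod 4} are proved. Sections~\ref{sec: seven} and~\ref{sec: souls}
contain the proofs of Theorems~\ref{thm: mod 28} and~\ref{thm: souls}.

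\section{On signatures and integrality}\label{sec: background}

Manifolds are smooth, and cohomology has rational coefficients unless others
are indicated. For a closed oriented manifold $X$ we write $\int_X$ for
evaluation on the fundamental class. If the total Pontryagin class is written
formally as $\prod(1+z_i^2)$, then
\[
L(X)=\prod\frac{z_i}{\tanh z_i},\qquad
\Ahat(X)=\prod\frac{z_i/2}{\sinh(z_i/2)}.
\]

\begin{fact}[Hirzebruch {\cite[Theorem 8.2.2]{Hir}}]\label{fact: signature}
A closed oriented manifold $X$ satisfies $\sign X=\int_XL(X)$.
\end{fact}

\begin{fact}[Atiyah--Hirzebruch \cite{AH}]\label{fact: integrality}
If $X$ is closed and oriented, and $x\in H^2(X;\Z)$ reduces mod $2$ to
$w_2(X)$, then $\int_X\Ahat(X)\,e^{x/2}e^{kx}$ is an integer for every
$k\in\Z$.
\end{fact}

\begin{fact}[Novikov, see {\cite[Proposition 7.1]{AS}}]\label{fact: novikov}
If $V$ and $V'$ are compact oriented $4k$-manifolds and
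$f\colon\partial V\to\partial V'$ is an orientation-preserving diffeomorphism,
then $\sign\bigl(V\cup_f(-V')\bigr)=\sign V-\sign V'$.
\end{fact}

Let $\psi_k$ be the ring endomorphism of $H^{\rm even}(X)$ that multiplies
$H^{2i}(X)$ by $k^i$. The identity
$z/\tanh z=(z/\sinh z)^2\big/(2z/\sinh 2z)$ gives
\begin{equation}\label{form: L via A}
L(X)=\frac{\bigl(\psi_2\Ahat(X)\bigr)^2}{\psi_4\Ahat(X)}.
\end{equation}

\section{The closed manifold associated with a diffeomorphism}\label{sec: gluing}

The following lemma contains all the topology in the proof.

\begin{lem}\label{lem: gluing}
Suppose that there is an orientation-preserving diffeomorphism
$f\colon\Sigma^7(d)\times\cptwom\to\Sigma^7(d')\times\cptwom$. Then there are a
closed oriented $(4m+8)$-manifold $X$, classes $x\in H^2(X;\Z)$ and
$u\in H^8(X)$, and an even polynomial $g\in\Q[t]$ such that
\begin{enumerate}
\item $\sign X=8(d-d')$;
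\item $x$ reduces mod $2$ to $w_2(X)$;
\item $u^2=0$ and $\int_Xux^{2m}=1$;
\item $\Ahat(X)=\Bigl(\dfrac{x/2}{\sinh(x/2)}\Bigr)^{2m+1}\bigl(1+u\,g(x)\bigr)$;
\item if $m\le1$, then $x^{2m+1}=0$ in $H^*(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose connected parallelizable manifolds $W$, $W'$ of signatures $8d$, $8d'$
with boundaries $\Sigma^7(d)$, $\Sigma^7(d')$, and set
\[
V=W\times\cptwom,\qquad V'=W'\times\cptwom,\qquad M=\partial V.
\]
Denote by $x$ the hyperplane class of $\cptwom$, and also its pullbacks to
these products. It generates $H^2(M;\Z)$, so $f^*x=\pm x$. Complex conjugation
of $\cptwom$ preserves orientation and sends $x$ to $-x$. Composing with it if
necessary, we may assume that $f^*x=x$.

Let $X=V\cup_f(-V')$. Since $\sign\cptwom=1$, the K\"unneth formula gives
$\sign V=8d$ and $\sign V'=8d'$, so (1) follows from Fact~\ref{fact: novikov}.

Consider the Mayer--Vietoris sequence
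\[
H^{i-1}(M)\stackrel{\delta}{\longrightarrow}H^i(X)\longrightarrow
H^i(V)\oplus H^i(V')\longrightarrow H^i(M).
\]
With integer coefficients it shows that the classes $x$ on $V$ and $V'$ extend
to a class $x$ on $X$. As $W$ and $W'$ are parallelizable, both $V$ and $V'$
have $w_2=(2m+1)x=x$ mod $2$ and total Pontryagin class $(1+x^2)^{2m+1}$.
Because $H^1(M;\Z_2)=0$, a class in $H^2(X;\Z_2)$ is determined by its
restrictions to $V$ and $V'$. This proves (2).

Let $\sigma$ generate $H^7(M)\cong\Q$, and put $u=\delta\sigma$. Recall that
$\delta(\sigma\cdot\omega|_M)=u\,\omega$ for $\omega\in H^{\rm even}(X)$. Since
$u|_M=0$, we get $u^2=0$. The classes $\sigma x^i$ span $H^{\rm odd}(M)$, so by
exactness
\begin{equation}\label{form: kernel}
\ker\bigl(H^{\rm even}(X)\to H^*(V)\oplus H^*(V')\bigr)=u\,\Q[x].
\end{equation}
This kernel contains $H^{4m+8}(X)$, because $V$ and $V'$ are connected and have
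nonempty boundary. Hence $ux^{2m}\ne0$, and rescaling $\sigma$ gives (3).

The class $\Ahat(X)\bigl(\frac{x/2}{\sinh(x/2)}\bigr)^{-2m-1}-1$ vanishes on
$V$ and $V'$, and the degrees of its components are multiples of $4$. By
(\ref{form: kernel}) it equals $u\,g(x)$ with $g$ even, which is (4). Finally,
$x^{2m+1}$ also lies in the kernel (\ref{form: kernel}). If $m\le1$, then its
degree is less than that of $u$, so it is zero.
\end{proof}

\section{The signature as a residue}\label{sec: residue}

Theorem~\ref{thm: mod 4} comes from the following identity. For $m=0$ it is the
relation $\sign X=-224\int_X\Ahat(X)$ that underlies the Eells--Kuiper
invariant.

\begin{prop}\label{prop: formula}
Let $X$ and $x$ be as in Lemma~\textup{\ref{lem: gluing}}. Then the numbers
\[
a_j=\int_X\Ahat(X)\,e^{x/2}\,(e^x-2+e^{-x})^{m-j},\qquad 0\le j\le m,
\]
are integers, and
\begin{equation}\label{form: main}
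\sign X=32\sum_{j=0}^m4^j
\left[\binom mj-8\cdot4^j\binom{m+j}{2j}\right]a_j.
\end{equation}
\end{prop}

\begin{proof}
The $a_j$ are integers by Fact~\ref{fact: integrality} and
Lemma~\ref{lem: gluing}(2).

All residues below are taken at the origin; recall that the residue of a
$1$-form does not depend on the local coordinate. Set $c=\int_Xx^{2m+4}$. Since
$\int_Xux^{2m}=1$, any power series $F$ and $h$ satisfy
\begin{equation}\label{form: residue}
\int_XF(x)\bigl(1+u\,h(x)\bigr)=
\Res\frac{F(t)}{t^{2m+1}}\bigl(c\,t^{-4}+h(t)\bigr)\,dt.
\end{equation}
Indeed, each side is $c$ times the coefficient of $t^{2m+4}$ in $F$, plus the
coefficient of $t^{2m}$ in $Fh$. The function $G(t)=c\,t^{-4}+g(t)$ is even, so
in the odd local coordinate $s=s(t)=2\sinh(t/2)$ it has an expansion
\begin{equation}\label{form: expansion}
G(t)=\sum_{j\ge-2}b_j\,s(t)^{2j}.
\end{equation}

We first show that $b_j=a_j$ for $0\le j\le m$. Note that
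$e^x-2+e^{-x}=s(x)^2$. In the definition of $a_j$ we may replace $e^{x/2}$ by
its even part $\cosh(x/2)$, because $\dim X$ and all degrees occurring in the
other factors are multiples of $4$. Since $ds=\cosh(t/2)\,dt$,
Lemma~\ref{lem: gluing}(4) and (\ref{form: residue}) give
\[
a_j=\Res\frac{s^{2m-2j}\cosh(t/2)}{s^{2m+1}}\,G\,dt
=\Res\frac{G\,ds}{s^{2j+1}}=b_j.
\]

Next we compute the signature. The class $u$ has degree $8$, so
$\psi_2u=16u$ and $\psi_4u=256u$. As $u^2=0$, Lemma~\ref{lem: gluing}(4) and
(\ref{form: L via A}) give
\[
L(X)=\Bigl(\frac{x}{\tanh x}\Bigr)^{2m+1}
\bigl(1+32\,u\,g(2x)-256\,u\,g(4x)\bigr).
\]
We apply Fact~\ref{fact: signature} and (\ref{form: residue}). Because
$32(2t)^{-4}-256(4t)^{-4}=t^{-4}$, the result can be written in terms of $G$
alone:
\[
\sign X=\Res\frac{32\,G(2t)-256\,G(4t)}{(\tanh t)^{2m+1}}\,dt.
\]
In the coordinate $T=\tanh t$ we have
\[
dt=\frac{dT}{1-T^2},\qquad
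s(2t)^2=\frac{4T^2}{1-T^2},\qquad
s(4t)^2=\frac{16T^2}{(1-T^2)^2}.
\]
Substituting (\ref{form: expansion}) yields $\sign X=\sum_{j\ge-2}\lambda_jb_j$,
where $\lambda_j$ is the coefficient of $T^{2(m-j)}$ in
\[
R_j(T)=32\cdot4^j\,(1-T^2)^{-j-1}-256\cdot16^j\,(1-T^2)^{-2j-1}.
\]
Thus $\lambda_j=0$ for $j>m$, and the binomial series gives
\[
\lambda_j=32\cdot4^j\binom mj-256\cdot16^j\binom{m+j}{2j}
\qquad\text{for }0\le j\le m.
\]

It remains to see that $j=-1,-2$ contribute nothing. If $m\le1$, then $c=0$ by
Lemma~\ref{lem: gluing}(5), so $G$ has no pole and $b_{-1}=b_{-2}=0$. If
$m\ge2$, then $R_{-1}$ and $R_{-2}$ are polynomials of degrees $2<2(m+1)$ and
$6<2(m+2)$ respectively, so $\lambda_{-1}=\lambda_{-2}=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: BKS} and~\ref{thm: mod 4}]
If $f$ preserves orientation, then $8(d-d')=\sign X$ is divisible by $32$, by
Lemma~\ref{lem: gluing} and Proposition~\ref{prop: formula}. If $f$ reverses
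orientation, we regard it as an orientation-preserving map onto
$\Sigma^7(-d')\times\cptwom$, and find that $32$ divides $8(d+d')$. This proves
Theorem~\ref{thm: mod 4}. In either case $d-d'$ is even, which proves
Theorem~\ref{thm: BKS}.
\end{proof}

\section{Cancellation when $2m+1$ is a power of $7$}\label{sec: seven}

The coefficients in (\ref{form: main}) can also be examined at the other prime
dividing $28$.

\begin{proof}[Proof of Theorem~\ref{thm: mod 28}]
Replacing $d'$ by $-d'$ if necessary, we may assume that the diffeomorphism
preserves orientation. For $0\le j\le m$ we have
\[
4^j\binom{m+j}{2j}=\binom mj\prod_{i=1}^j\frac{2m+2i}{2i-1}
=\binom mj\prod_{i=1}^j\Bigl(1+\frac{2m+1}{2i-1}\Bigr).
\]
Here $0<2i-1<2m+1$, and $2m+1$ is a power of $7$. Hence each fraction
$(2m+1)/(2i-1)$, written in lowest terms, has numerator divisible by $7$. It
follows that $4^j\binom{m+j}{2j}\equiv\binom mj$ mod $7$, so every bracket in
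(\ref{form: main}) is divisible by $7$. Therefore $32\cdot7$ divides $8(d-d')$;
that is, $d\equiv d'$ mod $28$.
\end{proof}

\section{Souls of codimension $2$}\label{sec: souls}

The argument below is that of~\cite[Section 12]{BKS}, specialized to disk
bundles with primitive Euler class. It is the only place where we use surgery
theory.

\begin{proof}[Proof of Theorem~\ref{thm: souls}]
We first choose closed $2$-connected nonnegatively curved manifolds $Q$, $Q'$
with free isometric circle actions, whose quotients $S$, $S'$ are
nondiffeomorphic $(4m+7)$-manifolds admitting a homeomorphism $h\colon S'\to S$
with trivial normal invariant in $[S,G/O]$.

For $m\ge1$ take $Q=S^7\times S^{4m+1}$ and $Q'=\Sigma^7(1)\times S^{4m+1}$,
with the Gromoll--Meyer metric on $\Sigma^7(1)$ and the Hopf action on the
second factors. The quotients are nondiffeomorphic by Theorem~\ref{thm: BKS}.
Let $h$ be the product of a homeomorphism $\Sigma^7(1)\to S^7$ with the
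identity of $\cptwom$. Its normal invariant is pulled back from
$\pi_7(G/O)=0$.

For $m=0$ take $Q=Q'=SU(3)$, and let $S$, $S'$ be homeomorphic,
nondiffeomorphic Aloff--Wallach spaces, which exist by~\cite{KS91}. These
spaces have $H^3(S;\Z)=0$ and $H^4(S;\Z)$ of odd order, so $H^3(S;\Z_2)=0$.
The only nonzero homotopy group of $Top/O$ below degree $7$ is
$\pi_3=\Z_2$~\cite[Essay V]{KiS}. Hence the class in $[S,Top/O]$ of any
homeomorphism $h$ comes from the top cell, and its normal invariant again comes
from $\pi_7(G/O)=0$.

Now let $D=Q\times_{S^1}D^2$ and $D'=Q'\times_{S^1}D^2$. Since $Q$ and $Q'$ are
$2$-connected, the Euler classes of these disk bundles generate
$H^2(S;\Z)\cong\Z$ and $H^2(S';\Z)\cong\Z$. So $h$ is covered by a homotopy
equivalence of pairs $(D',Q')\to(D,Q)$. Its normal invariant is the pullback of
that of $h$, and is therefore trivial. Both $D$ and $\partial D=Q$ are simply
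connected and $\dim D\ge9$, so Wall's $\pi$--$\pi$
theorem~\cite[Theorem 3.3]{Wal} implies that $D'$ is diffeomorphic to $D$.

Consequently $Q\times_{S^1}\mathbb C$ and $Q'\times_{S^1}\mathbb C$ are
diffeomorphic. By O'Neill's formula their quotient metrics have nonnegative
curvature, and they are complete. In each of them, the Busemann function of any
ray issuing from the zero section is the distance to that section. The zero
sections $S$ and $S'$ are therefore souls.
\end{proof}

\end{document}
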